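\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, thmtools}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\ceil}[1]{\lceil#1\rceil}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\bp}{\boldsymbol p}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{obs}{Observation}[thm]
\newtheorem{clm}{Claim}[thm]
\declaretheorem[name=Proof of Claim,style=remark,qed=$\lozenge$,numbered=no]{poc}

\begin{document}

\title{Locating a robber in a hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the localization game a cop tries to find a moving robber on a connected graph by probing $k$ vertices at each turn and learning their distances from him. The least $k$ with which she can be sure of success is the localization number, $\zeta$. Bonato and Kinnersley showed that the hypercube satisfies $\ceil{\log_2n}\leq\zeta(Q_n)\leq\ceil{\log_2(n-1)}+2$ (Bonato and Kinnersley, 2020). We determine the exact value, showing that $\zeta(Q_n)=\ceil{\log_2(n+2)}$ for every $n\geq2$. The upper bound comes from simulating one-probe strategies for the factors of a Cartesian product inside the game on the product. The same strategy gives the exact value for every product of even cycles of length at least $8$, and shows that the degeneracy bound of Bonato and Kinnersley for bipartite graphs is attained for every $k$. We also find the localization number of Hamming graphs over a fixed alphabet up to an additive constant, and that of the powers of any vertex-transitive graph up to a factor of $(1+o(1))$.
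\end{abstract}

\section{Introduction}
The problem of finding a hidden vertex from its distances to other vertices goes back to Slater \cite{Sla75} and to Harary and Melter \cite{HM76}. A set of vertices is \textit{resolving} if the distances to its members determine every vertex, and the smallest size of such a set is the \textit{metric dimension} of the graph. For the hypercube $Q_n$ this is essentially a coin-weighing problem. The lower bound of Erd\H os and R\'enyi \cite{ER63}, together with constructions of Lindstr\"om \cite{Lin64} and of Cantor and Mills \cite{CM66}, shows that the metric dimension is $(2+o(1))n/\log_2n$. For Hamming graphs the problem is a non-adaptive form of Mastermind. C\'aceres, Hernando, Mora, Pelayo, Puertas, Seara and Wood \cite{CHMPPSW} studied general Cartesian products, and Jiang and Polyanskii \cite{JP19} found the asymptotic metric dimension of the powers of many graphs, including complete graphs, paths and cycles.

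Products are also standard examples for games in which the target moves. In the Cops and Robbers game of Quilliot \cite{Qui78} and of Nowakowski and Winkler \cite{NW83} the robber is visible and must be caught by cops who walk along edges. Maamoun and Meyniel \cite{MM87} showed that exactly $\ceil{(n+1)/2}$ cops are needed on a product of $n$ trees, and in particular on $Q_n$.

Seager \cite{Sea12} combined distance information with a moving target. In her game a cop, who is not on the graph, probes one vertex at each turn and learns its distance from an invisible robber, who may take a step between probes. We follow Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW} in placing no further restriction on the robber's steps, and we keep the usual convention that the cop is female and the robber male. The version with $k$ simultaneous probes was introduced by Haslegrave, Johnson and Koch \cite{HJK18} and, independently, by Bosek, Gordinowicz, Grytczuk, Nisse, Sok\'o\l\ and \'Sleszy\'nska-Nowak \cite{BGGNSS}. It is now usually called the \textit{localization game}, and the least $k$ for which the cop can win on $G$ is the \textit{localization number} $\zeta(G)$, written $\operatorname{rl_p}(G)$ in \cite{HJK18}. The main result of \cite{HJK18} is that if $k$ probes suffice on $G$, then one probe suffices once every edge is replaced by a path of length at least $2k+2$. The proof is a simulation. The cop extracts from the real game a legal play of a second game, and follows a winning strategy for that game.

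Bonato and Kinnersley \cite{BK20} proved a conjecture of Bosek et al.\ by showing that a graph with localization number $k$ has degeneracy at most $3^k-1$, and they showed that this is best possible. For bipartite graphs they improved the bound to $2^k$, but noted that they had no construction attaining it. Their evidence that it is nearly tight was the hypercube, for which they proved
\begin{equation}\label{bk}
\ceil{\log_2n}\leq\zeta(Q_n)\leq\ceil{\log_2(n-1)}+2\,.
\end{equation}
For most $n$ this leaves three possible values. Boshoff and Roux \cite{BR21} subsequently gave bounds for the product of two graphs and studied products of two cycles, but as far as we know \eqref{bk} has not been improved. In this paper we find $\zeta(Q_n)$ for every $n$, and show that the bipartite bound is attained.

\section{Products of paths and cycles}

All our graphs are finite and connected, and have at least two vertices. The $k$-probe game is played as follows. The robber chooses a starting vertex. At each turn the cop names a list $\bp=(p_1,\ldots,p_k)$ of vertices, not necessarily distinct, and receives the vector $d(\bp,x)=(d(p_1,x),\ldots,d(p_k,x))$, where $x$ is the robber's location. She wins if only one location is consistent with all the answers so far. Otherwise the robber moves to a vertex of the closed neighbourhood $N[x]$, so he may stay still. The graph is \textit{$k$-locatable} if some deterministic strategy for the cop wins against every sequence of moves.

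In this section we show that $\zeta(Q_n)=\ceil{\log_2(n+2)}$ for $n\geq2$, and that a product of $n$ long even cycles has localization number $\ceil{\log_2n}+1$. Both upper bounds come from one strategy, which resembles the simulation of \cite{HJK18} but goes in the opposite direction: we run one-probe strategies, for each factor in turn, inside the $k$-probe game on the product. The plan of learning the coordinates one at a time, while following changes in the known ones by means of binary labels, is due to Bonato and Kinnersley \cite{BK20}. They use separate probes for the two tasks. Our improvement comes from using the same probes for both, at the cost of four of the $2^k$ labels. In Section~\ref{powers} we consider powers of other graphs.

The Cartesian product $F_1\cart\cdots\cart F_n$ has as vertices the tuples $x=(x_1,\ldots,x_n)$ with $x_i\in V(F_i)$. Two tuples are adjacent if they are adjacent in one coordinate and equal in the others, so that $d(x,y)=\sum_id(x_i,y_i)$. We write $F^n$ for the product of $n$ copies of $F$; thus $Q_n=K_2^n$. The \textit{signature} of a move from $x$ to a neighbour $y$ is the vector $d(\bp,y)-d(\bp,x)$. Its entries lie in $\{-1,0,1\}$, and in a bipartite graph they are all $\pm1$. The list $\bp$ \textit{resolves} a set $W$ if the vectors $d(\bp,x)$ for $x\in W$ are distinct, so it resolves $N[x]$ exactly when the moves from $x$ have distinct non-zero signatures. In a product we regard $\bp$ as a $k\times n$ array whose rows are the probes. The signature of a move in the $i$th factor then depends only on the $i$th column and on the old and new values of $x_i$.

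\medskip
All our lower bounds use the following standard criterion.
\begin{lem}\label{pairs}Let $\mathcal P$ be a non-empty family of pairs of distinct vertices of $G$. Suppose that for every $\{a,b\}\in\mathcal P$ and every list $\bp$ of $k$ probes there is a pair $\{a',b'\}\in\mathcal P$, contained in $N[a]\cup N[b]$, with $d(\bp,a')=d(\bp,b')$. Then $G$ is not $k$-locatable.\end{lem}
\begin{proof}Fix a strategy for the cop. Before her first probes every vertex is a possible location. If $a$ and $b$ are both possible after one turn, then every vertex of $N[a]\cup N[b]$ is possible before the next. By induction, for every $t$ there is a sequence of $t$ answers after which both vertices of some pair in $\mathcal P$ are possible. So there are arbitrarily long sequences of moves against which the strategy does not win, and by K\"onig's lemma there is an infinite one.\end{proof}
\begin{rem}Taking $\mathcal P$ to be the family of all pairs, we see that $G$ is not $k$-locatable if no list of $k$ probes resolves the closed neighbourhood of any vertex. In particular this applies to a bipartite graph of minimum degree greater than $2^k$, which is the argument behind the bipartite bound in \cite{BK20}.\end{rem}

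\subsection{$k$ probes suffice for $n\leq2^k-2$}

Call a vertex $\bar p$ \textit{opposite} to $p$ in a graph $F$ if $d(p,z)+d(\bar p,z)$ is equal to the diameter of $F$ for every vertex $z$. We first deal with a single factor. It is well known that one probe suffices on paths and long cycles, but we include the short argument.

\begin{lem}\label{factor}Let $F$ be a path or an even cycle of length at least $8$. Then the cop has a winning one-probe strategy on $F$ in which every vertex probed has an opposite.\end{lem}
\begin{proof}On a path she wins by probing one end, and the other end is opposite to it. Otherwise identify $V(F)$ with $\mathbb Z_{2h}$, where $h\geq4$, and note that $p+h$ is opposite to $p$ for every $p$. If her first probe does not win, then after relabelling the possible locations are $s$ and $-s$, where $1\leq s\leq h/2$.

If $s=1$ then at her next turn the robber is in $\{-2,\ldots,2\}$, and she wins by probing $2$. If $s\geq2$ she probes $s$. The vertices $s-1,s,s+1$ give answers $1,0,1$, while $-s+1,-s,-s-1$ give $2s-1$, $2s$ and $\min\{2s+1,2h-2s-1\}$, all of which are at least $3$. So either she wins, or two possible locations remain and they are at distance $2$. After relabelling this is the case $s=1$.\end{proof}

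\begin{thm}\label{simulate}Let $n,k\geq2$, and let each of $F_1,\ldots,F_n$ be a path or an even cycle of length at least $8$. If $\sum_{i=1}^{n-2}\Delta(F_i)\leq2^k-4$, then $F_1\cart\cdots\cart F_n$ is $k$-locatable.\end{thm}
\begin{proof}Let $\mathcal L$ be the set of vectors in $\{-1,1\}^k$ whose first $k-1$ entries are not all equal. It has $2^k-4$ elements and is closed under negation. We may therefore choose disjoint sets $L_1,\ldots,L_{n-2}\subseteq\mathcal L$ such that $L_i$ has the form $\{c,-c\}$ if $\Delta(F_i)=2$ and is a single vector if $\Delta(F_i)=1$, by choosing the pairs first. Set $L_{n-1}=\{\pm(1,\ldots,1,-1)\}$, which is disjoint from $\mathcal L$.

\begin{obs}\label{column}For each $i\leq n-1$ and each vertex $y$ of $F_i$, there is a column for which the moves from $y$ in $F_i$ have distinct signatures, all in $L_i$. Indeed, take $c\in L_i$ and a neighbour $y^+$ of $y$. Let $y^-$ be the other neighbour of $y$ if there is one, and let $y^-=y$ otherwise. Put $y^-$ in the rows $r$ with $c_r=1$, and $y^+$ in the rest. The move to $y^+$ has signature $c$ and, if $y^-\neq y$, the move to $y^-$ has signature $-c$.\end{obs}

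For each $i$ let $\mathcal S_i$ be the strategy on $F_i$ given by Lemma~\ref{factor}, let $o_i$ be the first vertex it probes, and let $h_i$ be the diameter of $F_i$. For a vertex $x$ of the product write $D_j(x)=\sum_{i>j}d(o_i,x_i)$.

The cop plays in $n$ phases, and in phase $j$ she runs $\mathcal S_j$ against the $j$th coordinate of the robber. This coordinate follows a legal trajectory in $F_j$, since it stays still whenever he moves in another factor. We show that after every turn of phase $j$ she knows the first $j-1$ coordinates of his current location, the value of $D_j$ at that location, and the answer to the probe requested by $\mathcal S_j$. The phase ends when $\mathcal S_j$ wins, and at that point she also knows the $j$th coordinate.

Consider a turn in phase $j$, where $j\leq n-1$. Write $x'$ for the robber's current location, $x$ for his location at the previous turn (if there was one), and $p$ for the vertex which $\mathcal S_j$ probes next. For each $i<j$ the cop knows $x_i$, and she uses the column given by Observation~\ref{column} with $y=x_i$. In column $j$ she puts $\bar p$ in the first $k-1$ rows and $p$ in the last row. For each $i>j$ she fills column $i$ with $o_i$. Figure~\ref{q6} shows an example.

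Let $\sigma$ be the signature of the robber's last move if that move was in one of the first $j-1$ factors, and let $\sigma=0$ otherwise. Thus $\sigma\in\mathcal L\cup\{0\}$, and $\sigma$ determines $x'_1,\ldots,x'_{j-1}$ from $x_1,\ldots,x_{j-1}$. The cop subtracts from each answer the contribution which the first $j-1$ columns would have made had he been at $x$. This leaves her with
\begin{align*}
a_r&=\sigma_r+D_j(x')+d(\bar p,x'_j)\quad\text{for }r<k\,,\\
a_k&=\sigma_k+D_j(x')+d(p,x'_j)\,.
\end{align*}

\begin{clm}The cop can determine $\sigma$, $D_j(x')$ and $d(p,x'_j)$.\end{clm}
\begin{poc}If $a_1=\cdots=a_{k-1}$ then $\sigma\notin\mathcal L$, so $\sigma=0$. Otherwise $\sigma\in\mathcal L$, so $j\geq2$ and $x'_i=x_i$ for all $i\geq j$. In that case put
\[
A=D_j(x)+d(\bar p,x_j)\quad\text{and}\quad B=D_j(x)+d(p,x_j)\,.
\]
The numbers $a_1,\ldots,a_{k-1}$ take both of the values $A-1$ and $A+1$, so they reveal $A$ and $\sigma_1,\ldots,\sigma_{k-1}$. The cop also knows $B$. At the first turn of the phase we have $p=o_j$, so $B=D_{j-1}(x)$, which she knows from the previous phase. At any later turn she knows $D_j(x)$, and $B=2D_j(x)+h_j-A$. Hence she can find $\sigma_k=a_k-B$.

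In either case she now knows $\sigma$, and therefore knows both $D_j(x')+d(\bar p,x'_j)$ and $D_j(x')+d(p,x'_j)$. Their sum is $2D_j(x')+h_j$, so she can find $D_j(x')$ and then $d(p,x'_j)$.\end{poc}

In phase $n$ she chooses the first $n-1$ columns as before, but fills the last column with $p$. Defining $\sigma$ and $a_r$ in the same way, we have $a_r=\sigma_r+d(p,x'_n)$ for every $r$. Now $\sigma$ is either zero or a vector of $\mathcal L\cup L_{n-1}$, and in the latter case it has both $1$ and $-1$ among its entries. So once again she can determine $\sigma$ and $d(p,x'_n)$. When $\mathcal S_n$ wins she knows every coordinate.\end{proof}

\begin{figure}[h]
\[
\left(\begin{array}{cccc|c|c}
0&0&1&1&1&0\\
1&1&0&0&1&0\\
0&1&0&1&0&0
\end{array}\right)
\]
\caption{The three probes used in phase $5$ on $Q_6$, when each $o_i$ is $0$ and the first four coordinates of the robber's previous location were all $0$.}\label{q6}
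\end{figure}

For the hypercube every $\Delta(F_i)$ is $1$, so Theorem~\ref{simulate} shows that $Q_n$ is $k$-locatable whenever $2\leq n\leq2^k-2$. Each phase lasts a single turn, so the cop wins within $n$ turns.

\subsection{$k$ probes do not suffice for $n\geq2^k-1$}

The lower bound in \eqref{bk} only uses the neighbours of one vertex, and so says nothing about whether $k$ probes suffice when $n$ is $2^k-1$ or $2^k$. To deal with these values we use the fact that, until she has won, the cop must allow for at least two locations.

\begin{lem}\label{lower}Let $G$ be a Cartesian product of $n\geq2$ bipartite graphs. If $n\geq2^k-1$ then $G$ is not $k$-locatable.\end{lem}
\begin{proof}Choose an edge in each factor; the product of these edges is a copy $Q$ of $Q_n$ in $G$. We apply Lemma~\ref{pairs} to the family $\mathcal P$ of pairs of vertices of $Q$ at positive even distance, which is non-empty since $n\geq2$.

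Fix $\{a,b\}\in\mathcal P$ and a list $\bp$ of $k$ probes. Let $S$ be the set of coordinates in which $a$ and $b$ differ, so that $\abs S$ is even. Write $c_i\in\{-1,1\}^k$ for the signature of the move from $a$ along the $i$th direction of $Q$. The corresponding move from $b$ has signature $-c_i$ if $i\in S$, and $c_i$ otherwise.

If two of these moves from $a$ have the same signature, then their endpoints form the required pair, and likewise for $b$. So we may assume that the $c_i$ are distinct and, writing $C=\{c_i\mid i\in S\}$, that no $c_i$ with $i\notin S$ lies in $C\cup(-C)$. Hence
\[
\abs{C\cup(-C)}\leq2^k-(n-\abs S)\leq\abs S+1\,.
\]
The set $C\cup(-C)$ is closed under negation, so its size is even, and is therefore at most $\abs S=\abs C$. It follows that $C=-C$, and so
\[
d(\bp,b)-d(\bp,a)=\sum_{i\in S}c_i=0\,.
\]
Thus $\{a,b\}$ is itself the required pair.\end{proof}

Together with Theorem~\ref{simulate}, this proves our main result. (The remaining case is $\zeta(Q_1)=1$.)

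\begin{thm}For every $n\geq2$, $\zeta(Q_n)=\ceil{\log_2(n+2)}$.\end{thm}

\subsection{The bipartite bound is attained}

The hypercube gives a $k$-locatable bipartite graph of degeneracy $2^k-2$, and Lemma~\ref{lower} shows that larger hypercubes are not $k$-locatable. With long cycles as factors we can gain the last two neighbours.

\begin{thm}\label{tori}If $G$ is a Cartesian product of $n$ even cycles, each of length at least $8$, then $\zeta(G)=\ceil{\log_2n}+1$. Consequently, for every $k\geq1$ the largest degeneracy of a $k$-locatable bipartite graph is exactly $2^k$.\end{thm}
\begin{proof}Since $G$ is bipartite and $2n$-regular, the remark after Lemma~\ref{pairs} shows that it is not $k$-locatable if $2n>2^k$. Suppose instead that $2n\leq2^k$. If $n=1$ then the cop wins by Lemma~\ref{factor}. Otherwise $k\geq2$ and $2(n-2)\leq2^k-4$, so she wins by Theorem~\ref{simulate}.

Taking $n=2^{k-1}$ gives a $k$-locatable bipartite graph of degeneracy $2^k$. Bonato and Kinnersley \cite{BK20} proved that no $k$-locatable bipartite graph has larger degeneracy.\end{proof}
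\begin{rem}For any product $G$ of $n\geq2$ paths, Lemma~\ref{lower} and Theorem~\ref{simulate} give $\ceil{\log_2(n+2)}\leq\zeta(G)\leq\ceil{\log_2n}+1$. These bounds differ by at most $1$, and they agree when $n$ or $n+1$ is a power of $2$. We do not determine the value for all such products.\end{rem}

\section{Powers of a fixed graph}\label{powers}

In this section we fix a graph $F$ and let $n$ tend to infinity; implied constants may depend on $F$. We first show that for vertex-transitive $F$ the game on $F^n$ reduces, up to an additive constant, to a problem about a single neighbourhood. We then solve that problem asymptotically in general, and up to an additive constant when $F$ is complete.

\subsection{General logarithmic bounds}

Write $\lambda(G)$ for the least $k$ such that every closed neighbourhood in $G$ is resolved by some list of $k$ probes. The upper bound below extends the hypercube strategy of \cite{BK20}. Its use of differences between answers follows the doubly resolving sets of \cite{CHMPPSW}, which were applied to this game in \cite{BR21}.

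\begin{lem}\label{local}If $F$ has $q$ vertices then $\zeta(F^n)\leq\lambda(F^n)+q+1$. If $F$ is vertex-transitive then also $\zeta(F^n)\geq\lambda(F^n)$.\end{lem}
\begin{proof}If $F$ is vertex-transitive then so is $F^n$. Hence fewer than $\lambda(F^n)$ probes cannot resolve any closed neighbourhood, and the lower bound follows from Lemma~\ref{pairs}.

For the upper bound, note that $\lambda(F^j)\leq\lambda(F^n)$ for $j\leq n$, since deleting the last $n-j$ columns of an array does not change the signatures of moves in the first $j$ factors. Fix a vertex $o$ of $F$ and write $D_j(x)=\sum_{i>j}d(o,x_i)$. We show that after $j$ turns the cop can know $x_1,\ldots,x_j$ and $D_j(x)$, where $x$ is the robber's location. On her first turn she probes $(w,o,\ldots,o)$ for every $w\in V(F)$. The smallest answer occurs only for $w=x_1$, and is equal to $D_1(x)$.

Now suppose that $1\leq j<n$ and that she knows $y=(x_1,\ldots,x_j)$ and $D_j(x)$. She takes a list of $\lambda(F^n)$ vertices of $F^j$ which resolves $N[y]$. At most one move from $y$ has signature $(1,\ldots,1)$, and if there is one she adds its endpoint to the list. She also adds $y$ itself. With respect to the enlarged list the moves from $y$ have distinct signatures, none of which is a constant vector. She extends each vertex of this list to a vertex of $F^n$ by putting $o$ in the remaining coordinates, and probes them all.

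Let $x'$ be the robber's new location. After subtracting the known distances to $y$, she is left with $\sigma+D_j(x')(1,\ldots,1)$, where $\sigma$ is the signature of his move if it was in the first $j$ factors and is zero otherwise. If this vector is constant then $\sigma=0$, and she reads off $D_j(x')$. If not then $D_j(x')=D_j(x)$, and she reads off $\sigma$. Either way she learns $x'_1,\ldots,x'_j$ and $D_j(x')$.

In the same turn she makes $q-1$ further probes, obtained from her first probe by replacing the entry $o$ in coordinate $j+1$ by each other vertex of $F$. Comparing answers gives $d(w,x'_{j+1})-d(o,x'_{j+1})$ for every $w\in V(F)$, and this is minimised only at $w=x'_{j+1}$. So she learns $x'_{j+1}$, and hence $D_{j+1}(x')$. She has used at most $\lambda(F^n)+2+(q-1)$ probes, and after $n$ turns she wins.\end{proof}

Let $F$ be vertex-transitive and fix a vertex $o$. For a probability distribution $\pi$ on $V(F)$ and a neighbour $w$ of $o$, write $H_w(\pi)$ for the entropy, in bits, of $d(P,w)-d(P,o)$, where $P$ has distribution $\pi$. Define
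\[
\gamma(F)=\max_\pi\min_{w\sim o}H_w(\pi)\,.
\]
The maximum exists by compactness, and the uniform distribution shows that it is positive.

\begin{thm}If $F$ is vertex-transitive then $\zeta(F^n)=(1+o(1))\log_2n/\gamma(F)$.\end{thm}
\begin{proof}By Lemma~\ref{local} it is enough to estimate the number of probes needed to resolve $N[x]$, where $x=(o,\ldots,o)$.

Suppose that $k$ probes do so. Choose $I\in\{1,\ldots,n\}$ uniformly at random, let $\pi_r$ be the distribution of the $I$th coordinate of the $r$th probe, and let $\pi$ be the average of $\pi_1,\ldots,\pi_k$. For each neighbour $w$ of $o$, the signature of the move which changes the $I$th coordinate of $x$ to $w$ is uniformly distributed on $n$ distinct vectors. By subadditivity and concavity of entropy,
\[
\log_2n\leq\sum_{r=1}^kH_w(\pi_r)\leq kH_w(\pi)\,.
\]
Choosing $w$ to minimise the right-hand side gives $\log_2n\leq k\gamma(F)$.

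Conversely, let $\pi$ attain $\gamma(F)$. For large $k$, fix a column of length $k$ in which each vertex $v$ occurs $\pi(v)k+O(1)$ times, and at least once. Since every vertex occurs, the moves from $o$ have distinct non-zero signatures with respect to any rearrangement of this column. For a uniformly random rearrangement, the signature of the move to $w$ is uniformly distributed on the rearrangements of a fixed vector. By Stirling's formula there are $2^{(H_w(\pi)+o(1))k}\geq2^{(\gamma(F)-o(1))k}$ of these.

We now choose $n$ rearrangements one at a time. Let $\Delta$ be the degree of $F$. At each step fewer than $n\Delta$ signatures have been used, so a random rearrangement repeats one of them with probability at most $n\Delta^22^{-(\gamma(F)-o(1))k}$. For any fixed $\varepsilon>0$ this is less than $1$ when $k\geq(1+\varepsilon)\log_2n/\gamma(F)$ and $n$ is large. We can then avoid all repetitions, and the resulting array resolves $N[x]$.\end{proof}
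\begin{rem}In a vertex-transitive graph $\sum_pd(p,w)$ does not depend on $w$, so for uniform $P$ the variable $d(P,w)-d(P,o)$ has mean zero. If $F$ is also bipartite then this variable only takes the values $\pm1$, and so $\gamma(F)=1$. If $F$ is an odd cycle, the uniform distribution on $o$ and the two vertices furthest from $o$ gives the largest possible value, $\gamma(F)=\log_23$.\end{rem}

\subsection{Sharper result for Hamming graphs}

For $F=K_q$ we can count signatures to within a constant factor. The case $q=2$ is the hypercube, so assume that $q\geq3$, and put
\[
\theta=\frac1{q-1}\,,\qquad\beta=\theta^{-\theta}(1-\theta)^{-(1-\theta)}=\frac{q-1}{(q-2)^{(q-2)/(q-1)}}\,,\qquad b=1+\beta\,.
\]

\begin{thm}We have $\zeta(K_3^n)=\log_3n+O(1)$, and for each fixed $q\geq4$ we have $\zeta(K_q^n)=\log_bn+\frac12\log_b\log n+O(1)$.\end{thm}
\begin{proof}Let $M(k)$ be the largest $n$ for which $k$ probes can resolve the closed neighbourhood of $(o,\ldots,o)$ in $K_q^n$. By Lemma~\ref{local} it suffices to show that $M(k)=\Theta(3^k)$ if $q=3$, and $M(k)=\Theta(b^k/\sqrt k)$ if $q\geq4$.

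A column partitions the $k$ rows into the set $A$ of rows containing $o$ and the sets $B_w$ of rows containing $w$, one for each of the $q-1$ other vertices. The move to $w$ has signature $1$ on $A$, $-1$ on $B_w$ and $0$ elsewhere. So $M(k)$ is the largest number of such partitions for which all the pairs $(A,B_w)$ are distinct and none is $(\varnothing,\varnothing)$. Write $m=k-\abs A$.

If $q=3$ then each column has two signatures, so $M(k)\leq3^k/2$. On the other hand, each set $A$ with $1\leq m\leq k-1$ provides $2^{m-1}$ columns, one for each unordered partition of its complement into two possibly empty parts. Hence $M(k)\geq(3^k-2^k-1)/2$.

Now let $q\geq4$, and let $X$ be a binomial random variable with parameters $k$ and $\beta/b$, so that $\binom km\beta^m=b^k\,\mathbb P(X=m)$. By Stirling's formula, $\binom m{\floor{\theta m}}=\Theta(\beta^m/\sqrt{m+1})$. Every column has a part $B_w$ of size at most $\theta m$. Since $\theta\leq1/3$, we have $\binom m{s-1}\leq\frac12\binom ms$ for $1\leq s\leq\theta m$, and so
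\[
M(k)\leq\sum_{m=0}^k\binom km\sum_{s\leq\theta m}\binom ms\leq2\sum_{m=0}^k\binom km\binom m{\floor{\theta m}}=O\bigl(b^k\,\mathbb E\,(X+1)^{-1/2}\bigr)\,.
\]
This is $O(b^k/\sqrt k)$ by Jensen's inequality, because $\mathbb E\,(X+1)^{-1}\leq b/(\beta(k+1))$.

For the lower bound, consider a set $A$ for which $m$ is a positive multiple of $q-1$. Take a maximal family of partitions of the complement of $A$ into $q-1$ parts of size $\theta m$, subject to no part being used twice, and suppose that it has $t$ members. A uniformly random partition of this kind contains a used part with probability at most $(q-1)^2t/\binom m{\theta m}$. By maximality this probability is $1$, so $t=\Omega(\beta^m/\sqrt k)$. Columns with different sets $A$ have no signature in common, so summing over $A$ gives
\[
M(k)=\Omega\Bigl(\frac{b^k}{\sqrt k}\,\mathbb P(X\text{ is a positive multiple of }q-1)\Bigr)\,.
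\]
The probability tends to $1/(q-1)$ as $k\to\infty$, which completes the proof.\end{proof}

\begin{thebibliography}{99}
\bibitem{BK20} A. Bonato and W. B. Kinnersley, Bounds on the localization number, \textit{J. Graph Theory} \textbf{94} (2020), 579--596; arXiv:1806.05286.
\bibitem{BGGNSS} B. Bosek, P. Gordinowicz, J. Grytczuk, N. Nisse, J. Sok\'o\l\ and M. \'Sleszy\'nska-Nowak, Localization game on geometric and planar graphs, \textit{Discrete Appl. Math.} \textbf{251} (2018), 30--39.
\bibitem{BR21} J. Boshoff and A. Roux, The localization game on Cartesian products, \textit{Discrete Appl. Math.} \textbf{305} (2021), 247--259.
\bibitem{CHMPPSW} J. C\'aceres, C. Hernando, M. Mora, I. M. Pelayo, M. L. Puertas, C. Seara and D. R. Wood, On the metric dimension of Cartesian products of graphs, \textit{SIAM J. Discrete Math.} \textbf{21} (2007), 423--441.
\bibitem{CM66} D. G. Cantor and W. H. Mills, Determination of a subset from certain combinatorial properties, \textit{Canad. J. Math.} \textbf{18} (1966), 42--48.
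\bibitem{CCDEW} J. Carraher, I. Choi, M. Delcourt, L. H. Erickson and D. B. West, Locating a robber on a graph via distance queries, \textit{Theoret. Comput. Sci.} \textbf{463} (2012), 54--61.
\bibitem{ER63} P. Erd\H os and A. R\'enyi, On two problems of information theory, \textit{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{8} (1963), 229--243.
\bibitem{HM76} F. Harary and R. A. Melter, On the metric dimension of a graph, \textit{Ars Combin.} \textbf{2} (1976), 191--195.
\bibitem{HJK18} J. Haslegrave, R. A. B. Johnson and S. Koch, Locating a robber with multiple probes, \textit{Discrete Math.} \textbf{341} (2018), 184--193.
\bibitem{JP19} Z. Jiang and N. Polyanskii, On the metric dimension of Cartesian powers of a graph, \textit{J. Combin. Theory Ser. A} \textbf{165} (2019), 1--14.
\bibitem{Lin64} B. Lindstr\"om, On a combinatory detection problem I, \textit{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{9} (1964), 195--207.
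\bibitem{MM87} M. Maamoun and H. Meyniel, On a game of policemen and robber, \textit{Discrete Appl. Math.} \textbf{17} (1987), 307--309.
\bibitem{NW83} R. Nowakowski and P. Winkler, Vertex-to-vertex pursuit in a graph, \textit{Discrete Math.} \textbf{43} (1983), 235--239.
\bibitem{Qui78} A. Quilliot, \textit{Jeux et pointes fixes sur les graphes}, th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.
\bibitem{Sea12} S. Seager, Locating a robber on a graph, \textit{Discrete Math.} \textbf{312} (2012), 3265--3269.
\bibitem{Sla75} P. J. Slater, Leaves of trees, \textit{Congr. Numer.} \textbf{14} (1975), 549--559.
\end{thebibliography}

\end{document}
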